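\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prob}{Prob}

\title[Johnson's theorem for group actions]
{A short proof of Johnson's theorem for group actions on compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson's theorem describes the amenability of a group through the derivations of its
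convolution algebra. Awazu extended it to actions: an action of a discrete group $\Gamma$
on a compact Hausdorff space $X$ is amenable exactly when the Banach algebra
$C(X,\ell^1(\Gamma))$ is right--$C(X)$--$\ell^1$--amenable.

We give a short proof of this result, Theorem~\ref{thm:main}, in full generality. It uses
only the Hahn--Banach theorem, the Banach--Alaoglu theorem and an invariant mean on an
abelian group. One implication is an average of the Leibniz rule. The other applies the
hypothesis to the difference of two homomorphisms.

As a corollary, we characterize amenable actions by approximate diagonals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and basic definitions}

\subsection{Notations}

\begin{itemize}
\item $\Gamma$ is a discrete group with unit $e$, acting by homeomorphisms on a nonempty
compact Hausdorff space $X$. No countability or metrizability is assumed. Scalars are complex.

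\item For $p\in C(X)$ and $g\in\Gamma$, put $p^g(x):=p(g^{-1}.x)$.

\item For $\eta\in\ell^1(\Gamma)$, put $(g.\eta)(h):=\eta(g^{-1}h)$. The set of probability
vectors in $\ell^1(\Gamma)$ is $\Prob(\Gamma)$.

\item $U:=\{u\in C(X):|u|=1\}$, regarded as a discrete abelian group.
\end{itemize}

\subsection{Amenable actions and derivations}

\begin{definition}[{\cite[Definition~2.1]{AD}}]\label{def:amenable}
The action $\Gamma\act X$ is \textit{amenable} if some net of continuous maps
$m_i:X\to\Prob(\Gamma)$ satisfies
\[
  \sup_{x\in X}\|m_i(s.x)-s.(m_i(x))\|_1\longrightarrow0\qquad(s\in\Gamma).
\]
\end{definition}

\begin{definition}
Let $A$ be a Banach algebra.
\begin{enumerate}
\item An \textit{$A$--bimodule} is a Banach space $E$ on which $A$ acts contractively from
both sides, the two actions commuting. They need not be unital. The dual $E^*$ is an
$A$--bimodule by $\langle a.\tau,\xi\rangle:=\langle\tau,\xi.a\rangle$ and
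$\langle\tau.a,\xi\rangle:=\langle\tau,a.\xi\rangle$.

\item A \textit{derivation} is a bounded linear map $D:A\to E$ obeying the Leibniz rule
$D(ab)=a.D(b)+D(a).b$. It is \textit{inner} if it equals
$\Ad_\xi:a\mapsto a.\xi-\xi.a$ for some $\xi\in E$.
\end{enumerate}
\end{definition}

From the theory of amenable groups we need only von Neumann's theorem that abelian groups
are amenable \cite{vN}. Thus there is a positive unital functional $\mu$ on
$\ell^\infty(U)$ that is invariant under translations.

\subsection{Johnson's theorem and its extension to actions}

Johnson \cite{J1} proved that $\Gamma$ is amenable if and only if all derivations of
$\ell^1(\Gamma)$ into dual bimodules are inner. Monod \cite{Monod} and Brodzki, Niblo, Nowak
and Wright \cite{BNNW} characterized amenable actions by invariant means and by bounded
cohomology. The characterization of amenable actions by derivations is due to Awazu
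\cite[Theorem~5.2]{Awazu}, and we know of no proof of it outside that paper.

To show that a derivation is inner, Awazu first corrects it by using the amenability of the
Banach algebra $C(X)$. He then applies a fixed--point theorem for affine actions on
$C(X)$--convex sets, proved for this purpose \cite[Theorem~4.4]{Awazu}. Finally he checks
that the fixed point is $C(X)$--central. In Section~\ref{sec:forward} the single identity
\eqref{eq:key} replaces these three stages. It treats $C(X)$ and $\Gamma$ together, through
the group $U\rtimes\Gamma$. For amenable $\Gamma$, de Jeu, El Harti and Pinto \cite{JEP} used
this group to show that the $\ell^1$--crossed product is amenable. Here the group need not be
amenable. So we carry out Johnson's averaging on each coset of $U$, and combine the results
by a $C(X)$--weighted sum like those in \cite{Monod,BNNW}.

For the converse, Awazu constructs a derivation into a space of operators. He checks that its
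predual, a projective tensor product, is $\ell^1$--geometric, obtains an invariant mean in a
bidual, and quotes the invariant--mean criterion of \cite{Monod,BNNW}. In
Section~\ref{sec:reverse} we keep his plan of testing one derivation, but we use a version of
Johnson's diagonal derivation \cite{J2}. Its values are continuous functions on $X$, so the
geometric condition is the pointwise triangle inequality, and we reach
Definition~\ref{def:amenable} directly. The separation argument there goes back to Day
\cite{Day}, and the final normalization is the one in \cite{Monod,BNNW}.

\section{The Banach Algebra of an Action and Its Modules}

Nothing in this section is new. We include the short proofs.

\subsection{The algebra}

\begin{definition}[{\cite[\S\,2.3]{Monod}}]
Let $\A=\A(\Gamma\act X)$ be the Banach space $C(X,\ell^1(\Gamma))$ with the norm
$\|f\|:=\sup_x\|f(x)\|_1$. We write $f=\sum_gf_g\delta_g$, where $f_g(x):=f(x)(g)$.
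The product is determined by
\[
  (p\delta_g)(q\delta_h):=pq^g\delta_{gh}\qquad(p,q\in C(X),\ g,h\in\Gamma).
\]
\end{definition}

The series for $f$ converges in norm because $f(X)$ is compact in $\ell^1(\Gamma)$. For
finite sums we have $(ab)(x)=\sum_ga_g(x)\,g.(b(g^{-1}.x))$, so $\|ab\|\le\|a\|\|b\|$.
Hence $\A$ is a Banach algebra with unit $1=\delta_e$. We identify $p\in C(X)$ with
$p\delta_e$. The condition in Definition~\ref{def:amenable} now reads
$\|\delta_sm_i-m_i\|\to0$.

As in \cite[Lemma~2.1]{JEP}, put
\[
  H:=\{\delta_gu:g\in\Gamma,\ u\in U\}.
\]
This is a group of norm--one elements of $\A$, with product
\begin{equation}\label{eq:H}
  (\delta_sv)(\delta_gu)=\delta_{sg}\,v^{g^{-1}}u .
\end{equation}
Every continuous $p:X\to[-1,1]$ equals $(u+\bar u)/2$ for $u=p+i\sqrt{1-p^2}\in U$.
So $U$ spans $C(X)$, and $H$ spans a dense subspace of $\A$.

\subsection{Geometric modules}

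\begin{definition}[\cite{Monod,BNNW,Awazu}]
Consider the following conditions on an $\A$--bimodule $E$. Each is required for all finite
families $p_k\in C(X,[0,1])$ and all $\xi,\xi_k\in E$.
\begin{align}
  \sum_k\|\xi.p_k\|&\le\Big\|\sum_kp_k\Big\|_\infty\|\xi\|,\tag{M}\label{eq:M}\\
  \Big\|\sum_kp_k.\xi_k\Big\|&\le\Big\|\sum_kp_k\Big\|_\infty\max_k\|\xi_k\|.\tag{C}\label{eq:C}
\end{align}
A bimodule satisfying \eqref{eq:M} is called \textit{right--$C(X)$--$\ell^1$--geometric}.
\end{definition}

\begin{lemma}\label{lem:dual}
If $E$ satisfies one of \eqref{eq:M} and \eqref{eq:C}, then $E^*$ satisfies the other.
\end{lemma}

\begin{proof}
For $\tau,\tau_k\in E^*$ and $\xi\in E$ we have
\[
  \Big|\Big\langle\sum_kp_k.\tau_k,\xi\Big\rangle\Big|\le\max_k\|\tau_k\|\sum_k\|\xi.p_k\|,
  \qquad
  \sum_k\|\tau.p_k\|=\sup_{\|\xi_k\|\le1}\Big|\Big\langle\tau,\sum_kp_k.\xi_k\Big\rangle\Big|.
\]
Apply \eqref{eq:M} in the first formula, or \eqref{eq:C} in the second.
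\end{proof}

\section{Johnson's Theorem for Actions}\label{sec:forward}

\begin{definition}[{\cite[Definition~5.1]{Awazu}}]
The algebra $\A$ is \textit{right--$C(X)$--$\ell^1$--amenable} if every derivation
$\A\to E^*$ is inner whenever the $\A$--bimodule $E$ satisfies \eqref{eq:M}.
\end{definition}

\begin{theorem}[Awazu]\label{thm:main}
The following two conditions are equivalent.
\begin{enumerate}
\item $\Gamma\act X$ is an amenable action.
\item $\A(\Gamma\act X)$ is right--$C(X)$--$\ell^1$--amenable.
\end{enumerate}
\end{theorem}

We prove (1)$\Rightarrow$(2) here and the converse in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)$\Rightarrow$(2)]
Let $E$ satisfy \eqref{eq:M}, and let $D:\A\to E^*$ be a derivation.

\medskip
\textbf{Step 1.}\quad Average the Leibniz rule over each coset of $U$.

For $y\in H$ put $c(y):=y.D(y^{-1})$. Given $w\in H$, apply $D$ to $y^{-1}=(wy)^{-1}w$ and
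multiply on the left by $wy$. This gives
\begin{equation}\label{eq:leibniz}
  1.D(w)=w.c(y)-c(wy).w .
\end{equation}
For $g\in\Gamma$, define $c_g\in E^*$, of norm at most $\|D\|$, by
\[
  \langle c_g,\xi\rangle:=\mu\bigl(u\mapsto\langle c(\delta_gu),\xi\rangle\bigr)\qquad(\xi\in E).
\]
Take $w=\delta_sv$ and $y=\delta_gu$ in \eqref{eq:leibniz}, pair with $\xi$, and apply $\mu$
in the variable $u$. By \eqref{eq:H} and the invariance of $\mu$,
\begin{equation}\label{eq:coset}
  1.D(w)=w.c_g-c_{sg}.w\qquad(w\in\delta_sU,\ g\in\Gamma).
\end{equation}

\medskip
\textbf{Step 2.}\quad Sum over the cosets.

For finitely supported $f\in\A$, put $T(f):=\sum_gf_g.c_g$. By Lemma~\ref{lem:dual}, $E^*$
satisfies \eqref{eq:C}. Hence $\|T(f)\|\le\|D\|$ when $\|f\|\le1$ and all $f_g\ge0$.
Splitting the real and imaginary parts of a general $f$ into positive and negative parts
gives $\|T(f)\|\le4\|D\|\|f\|$. So $T$ extends to a bounded linear map $\A\to E^*$.
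It satisfies
\begin{equation}\label{eq:key}
  \Big(\sum_gf_g\Big)^{s}.D(w)=w.T(f)-T(\delta_sf).w\qquad(w\in\delta_sU,\ f\in\A).
\end{equation}
Indeed, for $f=p\delta_g$ this is \eqref{eq:coset} multiplied on the left by $p^s$, since
$p^sw=wp$ and $\delta_sf=p^s\delta_{sg}$. Both sides are bounded and linear in $f$, so the
general case follows.

\medskip
\textbf{Step 3.}\quad Pass to the limit.

Let $(m_i)$ be as in Definition~\ref{def:amenable}, and let $\tau$ be a weak* cluster point
of the bounded net $(T(m_i))$. For $w\in\delta_sU$, taking $f=m_i$ in \eqref{eq:key} gives
\[
  \Ad_{T(m_i)}(w)-1.D(w)=T(\delta_sm_i-m_i).w\longrightarrow0 .
\]
Both actions of $w$ on $E^*$ are weak* continuous, so $\Ad_\tau(w)=1.D(w)$. As $H$ spans a
dense subspace, $\Ad_\tau(a)=1.D(a)$ for all $a\in\A$. If $E$ is unital, we are done.

In general, put $\sigma:=D(1).1$. The Leibniz rule gives $a.\sigma=(D(a)-D(a).1).1=0$ and
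$\sigma.a=D(1).a=D(a)-1.D(a)$. Therefore $D=\Ad_{\tau-\sigma}$.
\end{proof}

\section{Proof of the converse}\label{sec:reverse}

\subsection{Preliminaries}

Let $\Gamma\times\Gamma$ act on $X$ by $(g,h).x:=g.x$, and put
\[
  \B:=\A(\Gamma\times\Gamma\act X)=C(X,\ell^1(\Gamma\times\Gamma)).
\]
Define $\Delta,\iota:\A\to\B$ and $\rho:\B\to\A$ by
\[
  \Delta(p\delta_g):=p\delta_{(g,g)},\qquad
  \iota(p\delta_g):=p\delta_{(g,e)},\qquad
  \rho(p\delta_{(g,h)}):=p\delta_g .
\]
Each is the push--forward along a group homomorphism that respects the actions on $X$. So
each is a contractive unital algebra homomorphism. Moreover
$\rho\Delta=\rho\iota=\mathrm{id}$.

We make $\B$ an $\A$--bimodule by
\[
  a.b:=\Delta(a)\,b,\qquad b.a:=b\,\iota(a).
\]
Then $\rho$ is a bimodule map. The left action of $C(X)$ on $\B$ is pointwise multiplication,
so $\B$ satisfies \eqref{eq:C} by the triangle inequality at each point of $X$.

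\subsection{Proof of \texorpdfstring{$(2)\Rightarrow(1)$}{(2) implies (1)}}

Suppose that (2) holds. Fix a finite set $F\subset\Gamma$ and $\varepsilon>0$.

\begin{enumerate}
\item \textit{The derivation.}
Let $M:=\ker\rho$, a closed sub--bimodule of $\B$, and put
\[
  D:=\Delta-\iota:\A\longrightarrow M\subset M^{**}.
\]
This is a derivation because $D(a)=a.1_\B-1_\B.a$. By Lemma~\ref{lem:dual}, $M^*$ satisfies
\eqref{eq:M}. Hence $D=\Ad_\tau$ for some $\tau\in M^{**}$.

\medskip
\item \textit{An almost central element.}
Consider the linear subspace
\[
  L:=\{(\delta_s.n-n.\delta_s)_{s\in F}:n\in M\}\subset M^F.
\]
If $(\varphi_s)_{s\in F}\in(M^*)^F$ annihilates $L$, then
$\sum_s(\varphi_s.\delta_s-\delta_s.\varphi_s)=0$, and so
\[
  \sum_{s\in F}\langle\varphi_s,D(\delta_s)\rangle
  =\Big\langle\tau,\sum_{s\in F}(\varphi_s.\delta_s-\delta_s.\varphi_s)\Big\rangle=0 .
\]
By the Hahn--Banach theorem, $(D(\delta_s))_{s\in F}$ lies in the norm closure of $L$. Thus
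there is $n\in M$ for which $b:=1_\B-n$ satisfies
\begin{equation}\label{eq:central}
  \rho(b)=1,\qquad\|\delta_s.b-b.\delta_s\|<\varepsilon\quad(s\in F).
\end{equation}

\medskip
\item \textit{The probability measures.}
Define $Q:\B\to\A$ by
\[
  Q(z)(x)(h):=\sum_{g\in\Gamma}|z(x)(g,h)| .
\]
This is composition with a $1$--Lipschitz map $\ell^1(\Gamma\times\Gamma)\to\ell^1(\Gamma)$,
so $Q$ is well defined and $1$--Lipschitz. Since
\[
  (\delta_s.b)(x)(g,h)=b(s^{-1}.x)(s^{-1}g,s^{-1}h),\qquad
  (b.\delta_s)(x)(g,h)=b(x)(gs^{-1},h),
\]
the nonnegative element $f:=Q(b)$ satisfies $Q(\delta_s.b)=\delta_sf$ and $Q(b.\delta_s)=f$.
Now \eqref{eq:central} gives
\[
  \|f(x)\|_1=\|b(x)\|_1\ge\|\rho(b)(x)\|_1=1,\qquad
  \|\delta_sf-f\|<\varepsilon\quad(s\in F).
\]
So $m(x):=f(x)/\|f(x)\|_1$ is a continuous map $X\to\Prob(\Gamma)$. Nonzero vectors in a
normed space satisfy
\[
  \Big\|\frac{\eta}{\|\eta\|}-\frac{\zeta}{\|\zeta\|}\Big\|\le\frac{2\|\eta-\zeta\|}{\|\eta\|}.
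\]
Taking $\eta=f(s.x)$ and $\zeta=s.(f(x))$, we get $\|m(s.x)-s.(m(x))\|_1\le2\varepsilon$ for
all $x\in X$ and $s\in F$.
\end{enumerate}

The maps $m$, indexed by the pairs $(F,\varepsilon)$, form a net as in
Definition~\ref{def:amenable}. This completes the proof of Theorem~\ref{thm:main}.
\hfill$\square$

\section{Application to Approximate Diagonals}

Awazu \cite[\S\,9.1]{Awazu} asks whether some analogue of a bounded approximate diagonal for
$\A$ detects amenability of the action. Fu \cite{Fu} has recently given a characterization of
this kind for $C^*$--crossed products, using the Haagerup tensor product. The bimodule $\B$
gives one for $\A$ itself.

The map $a\otimes a'\mapsto\Delta(a)\iota(a')$ is a contractive bimodule map from the
projective tensor product $\A\otimes_\pi\A$ to $\B$. Its range is dense, since it sends
$p\delta_h\otimes\delta_{h^{-1}g}$ to $p\delta_{(g,h)}$, and its composition with $\rho$ is
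the multiplication of $\A$. When $X$ is a point it is an isometric isomorphism, and the net
below is then an approximate diagonal for $\ell^1(\Gamma)$ in the sense of \cite{J2}.

\begin{corollary}
The action $\Gamma\act X$ is amenable if and only if there is a bounded net $(b_i)$ in $\B$
with $\rho(b_i)=1$ and $\|a.b_i-b_i.a\|\to0$ for every $a\in\A$.
\end{corollary}

\begin{proof}
Such a net gives \eqref{eq:central} for all $F$ and $\varepsilon$, and we have just seen that
this implies amenability. Conversely, given $(m_i)$ as in Definition~\ref{def:amenable}, put
$b_i:=\sum_h(m_i)_h\delta_{(e,h)}$. Then $\|b_i\|=1$ and $\rho(b_i)=1$. For $a=p\delta_s$,
\[
  a.b_i-b_i.a=\sum_hp\,(\delta_sm_i-m_i)_h\,\delta_{(s,h)}\longrightarrow0 .
\]
These elements $a$ span a dense subspace and $(b_i)$ is bounded, so the convergence holds for
all $a\in\A$.
\end{proof}

\end{document}
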